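# Exact phase diagram and stable asymmetric modes of the dual-core coupler with two nonlinear spots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all nodeless stationary states of two linearly coupled Schrödinger equations whose cubic nonlinearity is carried by a pair of ideal delta-functions, and we determine their stability. The model is due to Zegadlo et al., who solved its four amplitude equations numerically and reported that all asymmetric modes are unstable. We reduce these equations to one strictly convex scalar equation, which gives every doubly asymmetric state and the exact borders of the phase diagram. Every nodeless state with broken spatial parity is proved to be unstable. The reported instability of the even, core-asymmetric states, however, fails at weak coupling. There is a sharp threshold $\kappa_*$, with $0.035<\kappa_*<0.037$, below which these states are orbitally stable in a single interval of the chemical potential. Every ground state of the system belongs to this family.

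## 1. Introduction

In a coupler with two identical nonlinear cores, self-focusing competes with the linear exchange between the cores. Beyond a threshold, the symmetric mode gives rise to a pair of asymmetric ones [2]. The stability of the new modes usually has to be decided numerically.

Nonlinearity concentrated at points makes such problems more tractable. Mayteevarunyoo, Malomed and Dong [3] solved the single-core model with two nonlinear delta-functions. They found a fully backward bifurcation, whose asymmetric branches never become stable. A binary mixture in the same setting was studied in Ref. [4]. Stable asymmetric states were obtained by giving the spots a finite width [3], or by adding a linear delta-potential [5].

Zegadlo, Hung, Ramaniuk, Trippenbach and Malomed [1] placed two such spots in each core of a coupler, so that two symmetries can be broken. They derived four cubic equations for the amplitudes, solved them in closed form when one symmetry survives, and located the doubly asymmetric states numerically. They concluded that all asymmetric modes of the ideal model are unstable, and turned to a two-dimensional model to find stable ones.

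The aim of this paper is to solve the existence and stability problem for the nodeless states of the ideal model, at all couplings and chemical potentials. The solution confirms the unusual region found in Ref. [1], where both symmetries can be broken together but neither can be broken alone. It also corrects the stability conclusion: stable asymmetric states need neither finite spots nor a linear potential. They exist precisely up to a coupling $\kappa_*$, which lies below the values $0.05$ and $0.2$ used for the bifurcation diagrams of Ref. [1].

Section 2 presents the model and the results. Section 3 treats the even states, and Section 4 the states with equal or mirrored cores. Double symmetry breaking is solved in Section 5. Ground states are identified in Section 6, and Section 7 concludes.

## 2. Model

### 2.1. Amplitude equations

For $\kappa>0$, the system of Ref. [1] is

$$
\begin{aligned}
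i\phi_t&=-\tfrac12\phi_{xx}-[\delta(x+1)+\delta(x-1)]|\phi|^2\phi-\kappa\psi,\\
i\psi_t&=-\tfrac12\psi_{xx}-[\delta(x+1)+\delta(x-1)]|\psi|^2\psi-\kappa\phi .
\end{aligned}\tag{1}
$$

With $\Psi=(\phi,\psi)$, it conserves the norm $N=\|\Psi\|^2$ and the energy

$$
H=\tfrac12\|\Psi_x\|^2-2\kappa\,\mathrm{Re}\!\int\bar\phi\psi\,dx-\tfrac12\sum_{x=\pm1}\left(|\phi|^4+|\psi|^4\right).
$$

We consider states $\Psi=e^{i\omega t}U(x)$, where $U=(u,v)$ and $\omega=-\mu$ is minus the chemical potential. A state is *nodeless* if $u,v>0$. Localization then requires $\omega>\kappa$. Put

$$
a=\sqrt{2(\omega-\kappa)},\qquad b=\sqrt{2(\omega+\kappa)},
$$

$$
p(k)=\tfrac k2(1+\tanh k),\qquad r(k)=\tfrac k2(1+\coth k),\qquad \tau=r-p=\frac{k}{\sinh 2k}.
$$

We write $p_a=p(a)$, and so on. A prime means $d/d\omega$ at fixed $\kappa$, so it acts on functions of $k$ as $k^{-1}d/dk$.

The state is determined by $q=(u(-1),u(1),v(-1),v(1))$. It is nodeless exactly when $q>0$, because the Green's function of the linear problem has the positive entries $\frac12(e^{-a|x|}/a\pm e^{-b|x|}/b)$. The jump conditions at $x=\pm1$ read $Mq=q^3$, with the cube taken componentwise. The matrix $M$ has eigenvectors

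$$
\chi_0=(1,1,1,1),\quad \chi_1=(1,1,-1,-1),\quad \chi_2=(1,-1,1,-1),\quad \chi_3=(1,-1,-1,1)
$$

and eigenvalues $(m_0,m_1,m_2,m_3)=(p_a,p_b,r_a,r_b)$.

Let $P_1$ be the reflection $x\to-x$, $P_2$ the exchange of the cores, and $P_3=P_1P_2$. Then $M=d-\sum_iJ_iP_i$, where

$$
4d=\sum_\alpha m_\alpha,\quad 4J_1=\tau_a+\tau_b,\quad 4J_2=(p+r)_b-(p+r)_a,\quad 4J_3=\tau_a-\tau_b .
$$

This is a four-site discrete self-trapping equation [6]. Below, $(i,j,l)$ is any permutation of $(1,2,3)$. In this notation $m_0=d-\sum J_i$ and $m_i=d-J_i+J_j+J_l$.

For $q=\sum c_\alpha\chi_\alpha$ and $R=\sum c_\alpha^2$, the amplitude equations of Ref. [1] take the form

$$
m_\alpha c_\alpha=c_\alpha(3R-2c_\alpha^2)+6\prod_{\gamma\ne\alpha}c_\gamma,\qquad \alpha=0,1,2,3. \tag{2}
$$

The classical expansions

$$
k\tanh k=\sum_{n\ge0}\frac{2k^2}{k^2+(n+\frac12)^2\pi^2},\qquad k\coth k=1+\sum_{n\ge1}\frac{2k^2}{k^2+n^2\pi^2},\qquad 2\tau=\prod_{n\ge1}\Big(1+\frac{4k^2}{n^2\pi^2}\Big)^{-1}
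$$

show that $p'$, $r'$ and $\tau$ are completely monotone functions of $k^2/2$. That is, they are positive and their successive derivatives alternate in sign. Hence

$$
0<r'<p',\qquad d'>0>d'',\qquad J_i>0,\quad J_i'<0<J_i'',\qquad J_3<\min(J_1,J_2). \tag{3}
$$

The last inequality uses $2(J_2-J_3)=r_b-r_a$.

### 2.2. The phase diagram

Define $\varepsilon_i=J_i/d$ and

$$
\Delta_i=(d-2J_i)(d+J_i)-2(2J_j+J_l)(J_j+2J_l),\qquad \sigma_i=\frac{1-2\varepsilon_i}{4(1+\varepsilon_i)}.
$$

By (3), each $\varepsilon_i$ decreases with $\omega$. Also $\sum\varepsilon_i\to1$ as $\omega\to\kappa$, and $\varepsilon_i\to0$ as $\omega\to\infty$. Therefore $\Delta_i/d^2$ increases with $\omega$ and changes sign exactly once. Likewise, the condition $m_i<3m_0$, which is equivalent to $\varepsilon_i+2\varepsilon_j+2\varepsilon_l<1$, holds exactly above one value of $\omega$.

For $\sigma>0$, let

$$
s_i(\sigma)=\tfrac12\Big[\varepsilon_i(1+2\sigma)+\sqrt{\varepsilon_i^2(1+2\sigma)^2+4\sigma}\Big],\qquad f(\sigma)=\ln\frac{s_1s_2s_3}{\sigma}. \tag{4}
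$$

**Theorem 1.** *For any $\omega>\kappa>0$, the nodeless states are exactly the following.*

*(a) The symmetric state $q=\sqrt{m_0}\,\chi_0$.*

*(b) For each $i$ with $m_i<3m_0$, a pair invariant under $P_i$ only:*

$$
q=c_0\chi_0\pm c_i\chi_i,\qquad c_0^2=\frac{3m_i-m_0}{8},\qquad c_i^2=\frac{3m_0-m_i}{8}. \tag{5}
$$

*(c) One quartet without any symmetry for each root of $f$ with $\sigma<\min_i\sigma_i$ (type I) or $\sigma>\sigma_3$ (type II). With $w=d/(1+2\sigma)$, its amplitudes are*

$$
c_0^2=\frac w{16}\prod_i(1+2s_i),\qquad c_i^2=\frac w{16}(1+2s_i)(1-2s_j)(1-2s_l). \tag{6}
$$

*Here $c_0>0$, and $c_1c_2c_3$ is positive for type I and negative for type II.*

*The function $f$ is strictly convex in $\ln\sigma$, so there are at most two quartets. A quartet of type II exists if and only if $\Delta_3>0$, and it is unique. If $J_n$ is the largest of the $J_i$ and $\Delta_n>0$, there is exactly one quartet of type I.*

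We call a state *stable* if it is orbitally stable in $H^1$, and *unstable* if its linearization has a real positive eigenvalue. Let

$$
F=\tfrac12\left(6p_ap_b-p_a^2-p_b^2\right)''=(3p_b-p_a)p_a''+(3p_a-p_b)p_b''+6p_a'p_b'-p_a'^2-p_b'^2 . \tag{7}
$$

**Theorem 2.**

*(a) The symmetric state is stable if $3m_0<\min(m_1,m_2)$, and unstable if $3m_0>\min(m_1,m_2)$.*

*(b) Every nodeless state that is not even in $x$ is unstable.*

*(c) The even core-asymmetric pair, given by (5) with $i=1$, is stable if $\Delta_1<0$ and $F>0$. It is unstable if $\Delta_1>0$ or $F<0$.*

*(d) There is $\kappa_*\in(0.035,0.037)$ with the following property. For $\kappa<\kappa_*$, the pair in (c) is stable on a nonempty interval $(\omega_-,\omega_+)$ and unstable outside its closure, where $\omega_+$ is the zero of $\Delta_1$. For $\kappa>\kappa_*$, all asymmetric nodeless states are unstable.*

### 2.3. The stability test

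Let $\mathcal A$ be the linear part of the stationary equation, including the term $\omega$. The quantity $q\cdot Mq$ is the minimum of $\langle\eta,\mathcal A\eta\rangle$ over functions with site values $q$. Differentiating this minimum in $\omega$ gives

$$
N=q\cdot M'q. \tag{8}
$$

A perturbation $\eta+i\theta$ of $U$ obeys $\eta_t=L_-\theta$, $\theta_t=-L_+\eta$. Here $L_-$ and $L_+$ are $\mathcal A$ with delta-wells at the four sites, of strengths $q^2$ and $3q^2$ respectively.

Any $\eta\in H^1$ is the sum of the minimizing extension of its site values and an $\mathcal A$-orthogonal function vanishing at the sites. Thus $L_-$ and $L_+$ have the same numbers of negative and zero eigenvalues as the matrices $M-\operatorname{diag}q^2$ and

$$
\mathcal L=M-3\operatorname{diag}q^2 .
$$

The first matrix has negative off-diagonal entries and the positive null vector $q$. By the Perron–Frobenius theorem, $L_-\ge0$, with kernel spanned by $U$. Also $\langle U,L_+U\rangle=-2\sum q^4<0$. We call the number of negative eigenvalues of $\mathcal L$ the *index*; it is at least one.

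**Stability.** If $\mathcal L$ is invertible, has index one, and $N'>0$, then the state is stable. This is the Vakhitov–Kolokolov criterion [8], in the rigorous form of Grillakis, Shatah and Strauss [9]. Its proof uses only a Lyapunov functional, so it applies to every $H^1$ solution conserving $N$ and $H$. Local solutions of this kind are constructed for point nonlinearities in Ref. [7]. The coupling only multiplies the free propagator in that construction by a smooth unitary matrix.

**Instability.** The state is unstable if $\langle\eta,L_+\eta\rangle<0$ for some $\eta\perp U$. We recall the standard argument [8,10].

Minimize $\langle\eta,L_+\eta\rangle/\langle\eta,L_-^{-1}\eta\rangle$ over $\eta\perp U$. The denominator is equivalent to $\|\eta\|_{H^{-1}}^2$, and the numerator is at least $C_1\|\eta\|_{H^1}^2-C_2\|\eta\|_{H^{-1}}^2$ with $C_1>0$. Both are weakly lower semicontinuous. So the negative infimum $-\lambda^2$ is finite and attained. The minimizer satisfies $L_-L_+\eta=-\lambda^2\eta$, which gives the growth rate $\lambda$.

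A suitable $\eta$ exists in each of the following cases.

- **(U1)** The index is at least two.
- **(U2)** The state lies on a smooth branch with $N'<0$. Since $L_+U'=-U$, the function $\eta=U-2NU'/N'$ gives $\langle\eta,L_+\eta\rangle=\langle U,L_+U\rangle+2N^2/N'<0$.
- **(U3)** $L_+$ has a null vector not orthogonal to $U$. Subtract a suitable multiple of it from $U$.

## 3. Spatially even states

### 3.1. Explicit solutions

A nodeless state has $c_0>|c_i|$. By (2), if two of $c_1,c_2,c_3$ are nonzero, so is the third. If at most one is nonzero, (2) is linear in the squared amplitudes, and its solution gives Theorem 1(a,b). The pairs (5) are nodeless because $m_i>m_0$. For $i=1$ and $i=2$ these formulas are those of Refs. [1] and [3].

At the symmetric state, $\mathcal L$ has eigenvalues $-2m_0$ and $m_i-3m_0$. With $T=\tanh k$ and $k=a$, Eq. (8) gives

$$
N=(1+T)^2[1+k(1-T)],\qquad N'=2\Phi,\qquad \Phi:=(p^2)''=\frac{(1+T)^2(1-T)\,[3+k(1-3T)]}{2k}. \tag{9}
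$$

The condition $m_2>3m_0$ means $a<a_0:=\frac12\ln2$. Since $\Phi>0$ for $k\le1$, and $m_3>m_2$, Theorem 2(a) follows.

For any pair (5), Eq. (8) gives

$$
N=\tfrac14(6m_0m_i-m_0^2-m_i^2)'. \tag{10}
$$

In the basis $\chi_\alpha$, the matrix $\mathcal L$ splits into two blocks. The block on $\chi_0,\chi_i$ has determinant $-32c_0^2c_i^2<0$. The other block is

$$
\begin{pmatrix}m_j-3R&\mp6c_0c_i\\ \mp6c_0c_i&m_l-3R\end{pmatrix},\qquad \det=-2\Delta_i,\qquad \operatorname{tr}=5J_i-d. \tag{11}
$$

Now take $i=1$, and suppose that the pair exists and $\Delta_1\le0$. As a function of $d>J_1$, $\Delta_1$ is increasing. Its value is

- $-2(J_1-J_2)(J_1-J_3)$ at $d=J_1+2J_2+2J_3$;
- $3(J_2+2J_3)(J_1-J_2)$ at $d=2J_1+J_2+2J_3$.

Existence of the pair means $d>J_1+2J_2+2J_3$, so the first value is negative and $J_1>J_2$. The second value is then positive, which forces $d<2J_1+J_2+2J_3<5J_1$.

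Thus the trace in (11) is positive. Since $N'=F/2$, Theorem 2(c) follows.

The bound $d<2J_1+J_2+2J_3$ also says that $m_2>3m_0$. Hence $p_b<3p_a<\ln2<p(1)$, and

$$
a<a_0,\qquad b<1. \tag{12}
$$

### 3.2. The stability window and the critical coupling

We treat $a<b$ as independent variables, with $\kappa=(b^2-a^2)/4$. Put $g=p_b-p_a$ and

$$
\Gamma=-2\Delta_1=r_ar_b-\tfrac34(p_a+p_b)(r_a+r_b)+\tfrac94g^2 .
$$

Let $\mathcal S$ be the set where $p_b<3p_a$, $\Gamma\ge0$ and $F\ge0$. The even pair is unstable outside $\mathcal S$, and (12) holds on $\mathcal S$.

The argument needs signs at a few points. They follow by direct substitution in

$$
p'=\frac{1+T}{2k}+\frac{1-T^2}{2},\qquad p''=-\frac{1+T}{2k^3}+\frac{1-T^2}{2k^2}-\frac{T(1-T^2)}{k}.
$$

| $k$ | $p$ | $r$ | $p'$ | $p''$ |
|---|---|---|---|---|
| 0.283 | 0.18051 | 0.65478 | 2.71585 | −23.273 |
| 0.2875 | 0.18398 | 0.65745 | 2.68664 | −22.250 |
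| 0.295 | 0.18979 | 0.66192 | 2.63979 | −20.680 |
| $a_0$ | 0.23105 | 0.69315 | 2.36804 | −13.170 |
| 0.472 | 0.33980 | 0.77259 | 1.92851 | −5.788 |
| 0.48 | 0.34710 | 0.77782 | 1.90694 | −5.545 |
| 0.5 | 0.36553 | 0.79099 | 1.85534 | −5.002 |
| 0.6 | 0.46111 | 0.85861 | 1.63666 | −3.207 |

The rounding in this table changes $F$ by less than $10^{-2}$ and $\Gamma$ by less than $10^{-4}$. It affects none of the signs used below.

**Step 1: $F$ decreases with $b$ for $b\le1$.** From (9),

$$
-\frac{\Phi'}{\Phi}=\frac1{k^2}+\frac{\gamma}{k},\qquad \gamma=3T-1+\frac{3T-1+3k(1-T^2)}{3+k(1-3T)}. \tag{13}
$$

Let $k\le1$. If $T\ge1/3$, then $\gamma>0$. Otherwise $\gamma>-4/3$ and $1/k>2$. In both cases $\Phi'<0$.

Using $p_a<p_b$, $p_a'>p_b'>0$, $p_a''<p_b''<0$ and $p'''>0$, we obtain

$$
b^{-1}\partial_bF=3p_a''p_b'+3p_b''(2p_a'-p_b')+(3p_a-p_b)p_b'''\le 6p_b'p_b''+2p_bp_b'''=\Phi_b'<0 .
$$

**Step 2: if $a\le a_0$, $b\le0.6$ and $F=0$, then $F'>0$.** Write

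$$
F=\Phi_a+\Phi_b-\tfrac32(g^2)''.
$$

For $k\le0.6$ we have $T<0.54$ and $k(1-T^2)\le T$. The fraction in (13) is then less than $2.24/2.6<1$, so $\gamma<3k$. Therefore

$$
-(\Phi_a+\Phi_b)'<(a^{-2}+3)(\Phi_a+\Phi_b). \tag{14}
$$

The function $g$ is completely monotone in $\omega$. Its representation as a Laplace transform and the Cauchy–Schwarz inequality give $|g'||g'''|\ge g''^2$. With $\rho=g''/|g'|$, it follows that

$$
-(g^2)'''=2\big(g|g'''|+3|g'|g''\big)\ge\rho\,(g^2)''. \tag{15}
$$

The expansion of $h=\frac k2\tanh k$ gives $h'''>0$ and $|h''|\le4/3$. Since $p=k/2+h$,

$$
g''\ge\tfrac12(a^{-3}-b^{-3}),\qquad |g'|\le\tfrac12(a^{-1}-b^{-1})+\tfrac23(b^2-a^2).
$$

Put $\nu=a/b<1$. Then $\frac43ab(a+b)\le0.288\,\nu(1+\nu)$ and $3a^2\le0.63\,\nu$. Hence

$$
a^2\rho\ge\frac{1+\nu+\nu^2}{1+0.288\,\nu(1+\nu)}>1+0.63\,\nu\ge1+3a^2 .
$$

Combining this with (14) and (15) gives $F'>0$ at $F=0$.

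Since $F'=a^{-1}\partial_aF+b^{-1}\partial_bF$, Step 1 also gives $\partial_aF>0$ at these zeros. Consequently, for $a_1\le a_0$ and $b_1\le0.6$,

$$
F(a_1,b_1)<0\ \Longrightarrow\ F(a,b)<0\quad\text{for all } a\le a_1,\ b_1\le b\le1. \tag{16}
$$

**Step 3: $b<1/2$ on $\mathcal S$.** First, $\Gamma$ decreases with $a$. Indeed,

$$
a^{-1}\partial_a\Gamma=r_a'\big[r_b-\tfrac34(p_a+p_b)\big]-p_a'\big[\tfrac34(r_a+r_b)+\tfrac92g\big]<0,
$$

because $0<r'<p'$ and $r_b-r_a<g$.

The table gives $F(a_0,0.6)\approx-0.95$ and $F(0.295,0.5)\approx-0.80$. By (16), a point of $\mathcal S$ with $b\ge0.5$ must have $b<0.6$ and $a>0.295$.

For $0.5\le b\le0.6$ we have $r_b\le p_b+\tau(0.5)$, and the coefficient of $r_b$ in $\Gamma(0.295,b)$ is positive. Substitution gives

$$
\Gamma(a,b)<\Gamma(0.295,b)\le1.5\,p_b^2-1.15\,p_b+0.208 .
$$

This convex quadratic is negative at $0.36$ and at $0.462$, and $p_b$ lies between these values. This contradicts $\Gamma\ge0$.

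**Step 4: decreasing $b$ from a point of $\mathcal S$ gives a stable state.** For $a\le a_0$ and $b\le1/2$ we have $r_a>1/2>\frac34(p_a+p_b)$. Therefore

$$
b^{-1}\partial_b\Gamma=r_b'\big[r_a-\tfrac34(p_a+p_b)\big]-p_b'\big[\tfrac34(r_a+r_b)-\tfrac92g\big]\le p_b'\,\Theta,
$$

where

$$
\Theta=\tfrac14(r_a-3r_b+15p_b-21p_a).
$$

The function $\Theta$ decreases with $a$ and increases with $b$, and $\Theta(0.283,0.5)\approx-0.0065$. So $\partial_b\Gamma<0$ when $0.283\le a\le a_0$ and $b\le1/2$.

For $a\le0.283$ and $b\le1/2$, we claim that $\Gamma>0$.

- If $b\ge0.283$, then $\Gamma(a,b)\ge\Gamma(0.283,b)\ge\Gamma(0.283,0.5)\approx0.0029$.
- If $b<0.283$, then $\Gamma(a,b)>\Gamma(b,b)=r_b(r_b-3p_b)>0$.

Together with Steps 1 and 3, this shows the following. If $(a,b)\in\mathcal S$ and $a<\tilde b<b$, then at $(a,\tilde b)$ the pair exists and has $\Gamma>0$ and $F>0$.

**Step 5: the threshold.** Let $\kappa_*$ be the supremum of $\kappa$ on $\mathcal S$. By Step 4, stable pairs exist for every $\kappa<\kappa_*$. For $\kappa>\kappa_*$ the pair is always unstable.

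Fix $\kappa<\kappa_*$ and increase $\omega$ from a point of $\mathcal S$. The pair continues to exist, and $\Gamma>0$ until $\omega=\omega_+$. Before that point $F$ cannot decrease to zero. Such a zero would belong to $\mathcal S$, hence to the region of Step 2, where $F'>0$. Thus the section of $\mathcal S$ is one interval ending at $\omega_+$, and $F>0$ in its interior.

Finally, the table gives:

| $(a,b)$ | $\kappa$ | $F$ | $\Gamma$ |
|---|---|---|---|
| $(0.2875,\,0.472)$ | 0.03503 | $+0.33$ | $+0.0008$ |
| $(0.2875,\,0.48)$ | 0.03694 | $-0.33$ | $-0.0004$ |

The first point lies in $\mathcal S$, so $\kappa_*>0.035$. At the second coupling, $\Gamma<0$ for all larger $\omega$, and Step 2 gives $F<0$ for all smaller $\omega$. That section of $\mathcal S$ is empty, so $\kappa_*<0.037$. This proves Theorem 2(d), once part (b) is established.

## 4. States with equal or mirrored cores

The pair with $i=2$ has $u=v$ and reduces to the asymmetric state of Ref. [3]. Define

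$$
\Omega(k)=\tfrac14(6pr-p^2-r^2)=k^2-B^2,\qquad B=\frac{k}{e^{4k}-1}.
$$

The function $B$ is positive, decreasing and convex in $k$, while $k$ is increasing and strictly concave in $\omega$. So $B^2$ is strictly convex in $\omega$, and

$$
\Omega''<0. \tag{17}
$$

By (10), $N'=\Omega_a''<0$. This pair is unstable by (U2).

The pair with $i=3$ has $u(x)=v(-x)$. It exists only if $d>J_3+2J_1+2J_2>5J_3$. The block (11) then has negative trace, so the pair is unstable by (U1).

## 5. Double symmetry breaking

### 5.1. Reduction to one equation

Let all $c_\alpha$ be nonzero, and set

$$
\beta_i=\frac{c_jc_l}{c_0c_i}.
$$

Such ratios of Fourier coefficients on the Klein four-group are familiar from phylogenetic models [11]. The three $\beta_i$ have a common sign. They satisfy $c_i^2=c_0^2\beta_j\beta_l$, so $\beta_j\beta_l<1$ for a nodeless state.

With $\Pi=c_0c_1c_2c_3=c_0^4\beta_1\beta_2\beta_3$, Eq. (2) reads $m_\alpha=3R-2c_\alpha^2+6\Pi/c_\alpha^2$. Taking the combinations $4d=\sum m_\alpha$ and $4J_i=m_j+m_l-m_0-m_i$ gives

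$$
\begin{aligned}
d&=c_0^2\Big[2\prod(1+\beta_i)+\tfrac12\prod(1-\beta_i)\Big],\\
J_i&=c_0^2\Big[(1-\beta_i)(1+\beta_j)(1+\beta_l)-\tfrac12(1+\beta_i)(1-\beta_j)(1-\beta_l)\Big].
\end{aligned}
$$

If some $\beta_j\le-1$, the other two lie in $(-1,0)$, and then $J_i<0$. So all $\beta_i>-1$, and we may introduce

$$
s_i=\frac{1-\beta_i}{2(1+\beta_i)},\qquad w=2c_0^2\prod(1+\beta_i)>0,\qquad \sigma=s_1s_2s_3 .
$$

The inverse of this substitution is (6). The amplitude equations become

$$
\boxed{\,d=w(1+2\sigma),\qquad J_i=w(s_i-s_js_l)\,}\tag{18}
$$

Positive $\beta_i$ correspond to $|s_i|<1/2$, and negative $\beta_i$ to $s_i>1/2$. In addition, $s_i>s_js_l$ for each $i$. These inequalities restrict both cases.

- **Type I.** If $|s_i|<1/2$ for all $i$, then all $s_i>0$. Indeed, $s_1\le0$ would give, say, $s_2<0<s_3$. Then $|s_1|<|s_2|s_3$ and $|s_2|<|s_1|s_3$, which is impossible.
- **Type II.** If $s_i>1/2$ for all $i$, then $s_j>s_is_l>s_js_i^2$, so all $s_i<1$.

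Conversely, solutions of (18) of either type give nodeless states. For type I, the numbers $\zeta_i=\sqrt{\beta_i}$ lie in $(0,1)$. Each component of $q/c_0$ is then either $1+\sum_{j<l}\zeta_j\zeta_l$ or

$$
1+\zeta_j\zeta_l-\zeta_i(\zeta_j+\zeta_l)>(1-\zeta_j)(1-\zeta_l)>0 .
$$

For type II we have $|\beta_i|<1/3$, so $|c_i|<c_0/3$ and again $q>0$. In both cases, the four choices of signs of $c_1,c_2,c_3$ with a prescribed product form the quartet.

Multiplying the second equation in (18) by $s_i/w$ gives

$$
s_i^2-\varepsilon_i(1+2\sigma)s_i-\sigma=0. \tag{19}
$$

Its positive root is $s_i(\sigma)$ from (4). Thus (18) is equivalent to $f(\sigma)=0$. By (19), $s_i-\frac12$ has the sign of $\sigma-\sigma_i$, and $\sigma_3$ is the largest of the $\sigma_i$. This proves the correspondence in Theorem 1(c).

### 5.2. The number of quartets

We have

$$
f=\tfrac12\ln\sigma+\sum_iA_i,\qquad \sinh A_i=\xi_i:=\frac{\varepsilon_i(1+2\sigma)}{2\sqrt\sigma}.
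$$

The function $\operatorname{arsinh}e^y$ is increasing and convex in $y$, and $\ln\xi_i$ is strictly convex in $\ln\sigma$. So $f$ is strictly convex in $\ln\sigma$. It tends to $+\infty$ as $\sigma\to0$ and as $\sigma\to\infty$.

If $\sigma_i>0$, then $f(\sigma_i)$ has the sign of $-\Delta_i$. To see this, note that $s_i=1/2$ at $\sigma_i$, so $f(\sigma_i)=A_j+A_l-\ln2$. By the identity

$$
\sinh^2(A_j+A_l)=\xi_j^2+\xi_l^2+2\xi_j\xi_l\cosh(A_j+A_l),
$$

the equation $A_j+A_l=\ln2$ implies $(2\xi_j+\xi_l)(\xi_j+2\xi_l)=9/8$. Both left-hand sides increase under a common scaling of $\xi_j$ and $\xi_l$, so the corresponding inequalities are equivalent. It remains to substitute

$$
\frac{(1+2\sigma_i)^2}{4\sigma_i}=\frac{9}{4(1+\varepsilon_i)(1-2\varepsilon_i)}.
$$

Next, put

$$
S_1=\sum s_i^2,\qquad S_2=\sum_{j<l}s_j^2s_l^2,\qquad \Lambda=1-S_1-6\sigma-2S_2+2\sigma^2 .
$$

Differentiating (19), we find at any root of $f$

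$$
\frac{df}{d\ln\sigma}=\sum_i\frac{\sigma(1+2s_i^2)}{(1+2\sigma)(s_i^2+\sigma)}-1=-\frac{\sigma^2\Lambda}{(1+2\sigma)\prod_i(s_i^2+\sigma)}. \tag{20}
$$

On the cube $[\frac12,1]^3$ we have $\Lambda<0$. So a root with $\sigma\ge\sigma_3$ must be the larger of two simple roots. A type II root therefore exists exactly when $\sigma_3$ lies strictly between two roots, that is, when $\Delta_3>0$.

If $\Delta_n>0$, then $\sigma_n=\min\sigma_i$ lies between the two roots, which gives exactly one root of type I. Theorem 1 is proved.

The special region observed in Ref. [1] also follows. The first two bifurcation curves cross at $a=a_0$, $p_b=\ln2$, where $J_1=J_2$ and $d=3J_1+2J_3$. At this point (18) has the solution $(\frac12,\frac12,s)$, with

$$
s=\frac{J_1+2J_3}{4J_1+2J_3}\in(\tfrac14,\tfrac12),\qquad \Lambda=\tfrac38(1-5s)(1+s)<0 .
$$

By (20), this is the larger root. The smaller root is simple and of type I. It persists at slightly smaller $\omega$, where none of the pairs (5) exists.

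### 5.3. Instability of all quartets

Put $Z_i=ws_i$, so that (18) becomes

$$
d=w+\frac{2Z_1Z_2Z_3}{w^2},\qquad J_i=Z_i-\frac{Z_jZ_l}{w}.
$$

Its variation is

$$
(I-K)\begin{pmatrix}-\delta w\\ \delta Z\end{pmatrix}=\begin{pmatrix}-\delta d\\ \delta J\end{pmatrix},\qquad
K=\begin{pmatrix}4\sigma&2s_2s_3&2s_1s_3&2s_1s_2\\ s_2s_3&0&s_3&s_2\\ s_1s_3&s_3&0&s_1\\ s_1s_2&s_2&s_1&0\end{pmatrix}. \tag{21}
$$

Expansion along the first row and column gives

$$
\det(I-K)=(1-4\sigma)(1-S_1-2\sigma)-2(S_2+2\sigma S_1+3\sigma^2)=\Lambda .
$$

For the moment, regard $w>0$ and $s\in(-\frac12,\frac12)^3$ or $s\in(\frac12,1]^3$ as free parameters. Equations (6) and (18) then define solutions of (2) for some real values $m_\alpha$.

Varying (2) gives $\mathcal L\,\delta c=-\operatorname{diag}(c)\,\delta m$. The map $(w,Z)\mapsto c$ is a local diffeomorphism, and $m$ is an invertible linear function of $(d,J)$. Hence, on each of these two connected parameter sets, $\det\mathcal L$ equals $\Lambda$ times a continuous nonvanishing factor.

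**Type II.** Here $\Lambda<0$, so the index is constant. At $s=(1,1,1)$ we have $J=0$ and, up to symmetry, $q=\sqrt d\,(0,1,1,1)$. The index is three, and (U1) applies.

**Type I with $\Lambda<0$.** At $s=0$ we have $q=\sqrt d\,(1,0,0,0)$, $\Lambda=1$ and $\det\mathcal L<0$. So $\Lambda<0$ implies $\det\mathcal L>0$. The index is then even and positive, and (U1) applies.

**Type I with $\Lambda\ge0$.** From (6) and (18),

$$
q\cdot q=d+6w\sigma,\qquad q\cdot P_iq=2J_i+6ws_js_l .
$$

Equation (8) therefore gives

$$
N=\tfrac12\Big(d^2-2\sum J_i^2\Big)'+6d'\,\frac{Z_1Z_2Z_3}{w^2}+6\sum_i|J_i'|\,\frac{Z_jZ_l}{w}. \tag{22}
$$

Direct substitution shows that

$$
d^2-2\sum J_i^2=\tfrac12(\Omega_a+\Omega_b)-3J_2^2 .
$$

By (3) and (17), the first term in (22) has a negative derivative. The coefficients $d'$ and $|J_i'|$ are positive and decreasing.

The matrix $K$ is nonnegative and irreducible. The function $\Lambda(\vartheta s)$ is strictly decreasing for $0\le\vartheta\le1$, so it is positive for $\vartheta<1$. The Perron root of $K(\vartheta s)$ vanishes at $\vartheta=0$, and it therefore stays below one for $\vartheta<1$.

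If $\Lambda>0$, the Perron root of $K$ is also below one. The state lies on a smooth branch, and $(I-K)^{-1}=\sum_{n\ge0}K^n$. Since $d'>0$ and $J_i'<0$, Eq. (21) gives $w'>0$ and $Z_i'<0$. Every term in (22) then has a negative derivative. So $N'<0$, and (U2) applies.

If $\Lambda=0$, the Perron root equals one. There is a variation with $\delta w<0$, $\delta Z_i>0$ and $\delta d=\delta J_i=0$. It defines a null vector of $L_+$. By (22), it changes the norm to first order, so it is not orthogonal to $U$, and (U3) applies.

Together with Section 4, this proves Theorem 2(b).

## 6. Ground states

A ground state is a minimizer of $H$ at fixed $N$.

**Corollary.** *Every ground state is, up to a constant phase, an even core-asymmetric state in $\mathcal S$. At given $N$ it is unique up to the phase and the exchange of the cores. For each $N\in(\frac12,1)$, a ground state exists when $\kappa$ is small enough.*

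*Proof.* The trial function $\phi=\sqrt{Nk}\,e^{-k|x+1|}$, $\psi=0$ has $H\le\frac12Nk^2(1-N)$. So there is no ground state for $N>1$.

Replacing the components by their moduli shows that a minimizer is nodeless up to a constant phase. It also satisfies $L_+\ge0$ on $U^\perp$. The proof of Theorem 2 then leaves only the symmetric states and the states in $\mathcal S$. The symmetric states have $N>1$ by (9), so they are excluded. Uniqueness holds because $N$ is strictly increasing on each section of $\mathcal S$.

For existence, the minimum property of $M$, applied with zero coupling, gives $p(k)|q|^2\le\frac12\|\Psi_x\|^2+\frac12k^2N$ for every $\Psi$ and every $k>0$. Choosing $k=\|\Psi_x\|/\sqrt N$, we obtain

$$
H+\kappa N\ge\tfrac12Nk^2\big[1-N(1+e^{-2k})^2\big].
$$

Minimizing sequences are thus bounded in $H^1$ when $N<1$.

The trial function $\phi=\sqrt{Nk}\,e^{-k|x|}$, $\psi=0$ has $H=\frac12Nk^2(1-2Ne^{-4k})$. For $N>1/2$ this is negative at small $k$. Hence the infimum of $H+\kappa N$ is negative for small $\kappa$.

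The functional $H+\kappa N$ is a nonnegative quadratic form minus a weakly continuous quartic term. At a weak limit of a minimizing sequence, its value is therefore at most the negative infimum. If the limit had a smaller norm, multiplying it by a constant greater than one would restore the norm and lower the value further. So the limit has norm $N$ and is a minimizer. ∎

The existence argument does not use the estimates of Section 3.2.

## 7. Conclusion

The substitution (18) reduces the four amplitude equations of the double-spot coupler to one convex scalar equation, and yields all of its nodeless states. Breaking the spatial parity, alone or together with the inter-core symmetry, always makes such a state unstable. Breaking only the inter-core symmetry gives stable states in one frequency window when $\kappa<\kappa_*\approx0.036$, and none when $\kappa>\kappa_*$. This family contains all ground states of the model.

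The instability established here is linear, and we have not decided nonlinear stability on the borders of the stable regions. Sign-changing states, vortex modes and the two-dimensional model of Ref. [1] are not treated.
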